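\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caZ}{{\mathcal Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\res}{{\mathrm R}}
\newcommand{\ren}{{\mathrm{ren}}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\[2pt]#2\end{bmatrix}}

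\begin{document}

\begin{center}
{\large\bf Extended Weak Coupling Limit for Friedrichs Hamiltonians\\
by Approximate Intertwining}

\vspace{10pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{15pt}
{\footnotesize\noindent{\bf Abstract:}
A Friedrichs Hamiltonian couples finitely many energy levels to a continuum.
Derezi\'nski and De~Roeck proved that at weak coupling its rescaled resolvent
and its rescaled evolution converge to those of a unitary dilation of the
Davies semigroup. We give a short proof of both results under the original
assumptions. A small explicit correction of the scaling operator intertwines
the two generators up to a small error. The stationary theorem then follows
from the resolvent identity, and the time-dependent theorem from one
differentiation. The perturbed resolvent and evolution are never computed, and
the reduced weak coupling limit is not used. The proof also gives error bounds,
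and strong convergence uniformly on bounded time intervals.\par}

\section{Introduction}

\subsection{Weak coupling limit}

A small quantum system coupled with strength $\la$ to a reservoir relaxes on
times of order $\la^{-2}$. Davies \cite{Da} showed that on this time scale,
after removal of the free oscillations, the dynamics of the small system
approaches a semigroup. This is the \emph{reduced} weak coupling limit. Its
counterpart for resolvents is due to Derezi\'nski and Fr\"uboes \cite{DF2}.

Accardi, Frigerio and Lu \cite{AFL} showed that the reservoir can be kept in
the limit, and that one then obtains a dilation of the semigroup. Derezi\'nski
and De~Roeck \cite{DD1} called this the \emph{extended} weak coupling limit
and established it for Friedrichs Hamiltonians; see \cite{DD2} for a survey.
The purpose of this paper is to prove their result more simply.

\subsection{Weak coupling limit for Friedrichs Hamiltonians}

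Consider the operator
\begin{equation}\label{friedrichs}
H_\la=\begin{bmatrix}E&\la V^*\\ \la V&H_\res\end{bmatrix}
\qquad\text{on }\caH=\caE\oplus\caH_\res,\qquad \dim\caE<\infty .
\end{equation}
Let $J_\la$ be the operator that rescales the reservoir energy by $\la^2$ near
each eigenvalue of $E$. The main result of \cite{DD1} has two versions. The
time-dependent one says that
\[
\e^{\ii t\la^{-2}Z_\ren}J_\la^*\e^{-\ii t\la^{-2}H_\la}J_\la
\to\e^{-\ii tZ}\qquad\text{strongly},
\]
where $Z_\ren$ removes the fast phases and $Z=\bigoplus_{e\in\spec E}Z_e$
generates a dilation of the Davies semigroup. The stationary one asserts
convergence in norm of resolvents and of time averages.

In \cite{DD1} the two versions are proved separately, each from the
corresponding reduced limit. The stationary proof uses the Feshbach formula,
and has to invert a matrix with entries of orders $1$ and $\la^{-2}$. The
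time-dependent proof solves a Volterra equation for the reduced evolution,
writes the full evolution as a sum of five terms, and finds their weak limits
with the Riemann--Lebesgue lemma.

We know of no other published proof of the full result. There is, however, a
standard shortcut: one can deduce the time-dependent version from the
stationary one by a Trotter--Kato theorem for varying Hilbert spaces (see
\cite{TWXZ} for a recent account). Facchi, Ligab\`o and Lonigro \cite{FLL}
argue in this way, from explicit resolvents, for singular coupling limits of
one level on a fixed space. This shortcut leaves the Feshbach formula and the
reduced stationary limit in place.

The proof below needs none of these tools. We write down a bounded operator
$T$, close in norm to the restriction of $J_\la$ to the sector of an
eigenvalue $e$, such that
\begin{equation}\label{idea}
\big\|\big(\la^{-2}(H_\la-e)T-TZ_e\big)(\ii-Z_e)^{-1}\big\|\to0 .
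\end{equation}
To check \eqref{idea} one applies the matrix \eqref{friedrichs} to a vector
and uses the Schwarz inequality. Each version of the theorem then takes a few
lines.

The general method is old. To prove convergence of semigroups by approximating
the graph of the generator, with correctors added to the test vectors, goes
back to Kurtz \cite{Ku1,Ku2}. Bouten, Gohm, Gough and Nurdin \cite{BGGN} used
graph convergence to obtain strong quantum Markov limits in other models. That
an estimate like \eqref{idea} controls resolvents in norm is also standard; see
\cite[Section~2]{TWXZ}. The description of the domain of $Z$ by splitting off
a singular part is taken from \cite{DD1}, and similar descriptions appear in
\cite{DF1,FLL,LS}. What is added here is the operator $T$, and the observation
that it gives the whole theorem, for any number of levels. Apart from textbook
facts about integration and self-adjoint operators, everything we use is proved
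below, including the self-adjointness of $Z$.

Section~\ref{sec:dil} defines the dilation, Section~\ref{sec:wcl} states the
results, and Section~\ref{sec:proofs} contains the proofs.

\subsection{The case of a single level}\label{sec:one}

The idea is easiest to see when $\caE=\bbC$, $E=0$, $H_\res$ is multiplication
by the variable in $L^2(\bbR)$, and $V$ is given by a bounded function
$v\in L^2(\bbR)$ that is H\"older continuous at $0$. Put
$v_\la(x):=v(\la^2x)$. By scaling, $\la^{-2}H_\la$ is unitarily equivalent to
\[
K=\begin{bmatrix}0&\langle v_\la|\\ |v_\la\rangle&x\end{bmatrix}.
\]
The norm of $v_\la$ is of order $\la^{-1}$. This divergence disappears if the
domain of $K$ is suitably parametrized. Indeed, for $g,xg\in L^2(\bbR)$,
\begin{equation}\label{toy}
K\col{u}{\frac{v_\la}{\ii-x}u+g}
=\col{\Sigma_\la u+\int\overline{v_\la}\,g\,\dd x}{\ii\frac{v_\la}{\ii-x}u+xg},
\qquad \Sigma_\la:=\int\frac{|v_\la(x)|^2}{\ii-x}\,\dd x .
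\end{equation}
Now $v_\la/(\ii-x)$ tends to $v(0)/(\ii-x)$ in $L^2$, and $\Sigma_\la$ tends
to a number $\Gamma$. The operator $Z$ is given by \eqref{toy} with $v(0)$ and
$\Gamma$ in place of $v_\la$ and $\Sigma_\la$. To obtain \eqref{idea}, we send
the vector of $\Dom Z$ with parameters $(u,g)$ to the vector of $\Dom K$ with
the same parameters.

With several levels, the same computation leaves a bounded error in the other
eigenspaces of $E$. There $\la^{-2}(E-e)$ has an inverse of size $\la^2$, so
the error can be removed by changing the vector by $O(\la^2)$.

\subsection{Notation}

Scalar products are linear in the second argument. An operator defined on a
summand of a direct sum is extended by zero, and $1_\caE$ is the orthogonal
projection onto a subspace $\caE$. For $I\subset\bbR$, $1_I$ is the indicator
function of $I$. We write $x$ also for multiplication by the variable on
$L^2(\bbR,\frh)$. For a self-adjoint operator $Z$ and $\psi\in\Dom Z$ we put
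\[
\|\psi\|_Z:=\|(\ii-Z)\psi\|=\big(\|\psi\|^2+\|Z\psi\|^2\big)^{1/2}.
\]
Throughout, $0<\la\le1$. Constants denoted by $c$ may change from line to line,
but do not depend on $\la$, on time, or on the vectors involved.

\section{Dilations}\label{sec:dil}

Let $\caE$ be a finite dimensional Hilbert space and $\frh$ a separable one.
Suppose that $\Gamma\in\caB(\caE)$ and $\nu\in\caB(\caE,\frh)$ satisfy
\begin{equation}\label{dissip}
\Gamma=\Re\Gamma-\ii\pi\nu^*\nu,
\qquad\text{where }\Re\Gamma:=\tfrac12(\Gamma+\Gamma^*).
\end{equation}
On $\caE\oplus L^2(\bbR,\frh)$ define
\begin{equation}\label{defZ}
Z\col{u}{f}:=
\col{(\Re\Gamma)u+\nu^*\lim\limits_{k\to\infty}\int_{-k}^kf(x)\,\dd x}
{xf+\nu u}.
\end{equation}
The domain consists of all $u\oplus f$ for which the function
$x\mapsto xf(x)+\nu u$ is square integrable. For $z\in\bbC\setminus\bbR$ let
$A(z)\in\caB(\caE,L^2(\bbR,\frh))$ and $\Gamma(z)\in\caB(\caE)$ be given by
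\[
(A(z)u)(x):=\frac{\nu u}{z-x},\qquad
\Gamma(z):=\begin{cases}\Gamma,&\Im z>0,\\ \Gamma^*,&\Im z<0.\end{cases}
\]
The following facts are contained in \cite{DD1}. We give a direct proof in
Section~\ref{sec:proofdil}.

\begin{theorem}\label{thm:dil}
The limit in \eqref{defZ} exists, and $Z$ is self-adjoint. For every
$z\in\bbC\setminus\bbR$, the domain of $Z$ is the set of vectors
$u\oplus(A(z)u+g)$ with $u\in\caE$ and $g\in\Dom x$, and
\begin{equation}\label{triang}
(z-Z)\col{u}{A(z)u+g}=\col{(z-\Gamma(z))u-\nu^*\int g(x)\,\dd x}{(z-x)g}.
\end{equation}
\end{theorem}

\begin{remark}
Solving the triangular system \eqref{triang} gives
\[
(z-Z)^{-1}=\begin{bmatrix}0&0\\0&(z-x)^{-1}\end{bmatrix}
+\col{1}{A(z)}(z-\Gamma(z))^{-1}\begin{bmatrix}1&A(\bar z)^*\end{bmatrix}.
\]
This is the resolvent $Q(z)$ that defines $Z$ in \cite{DD1}, so the two
operators are the same. Its upper left entry and uniqueness of the Laplace
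transform give the dilation property
$1_\caE\e^{-\ii tZ}1_\caE=\e^{-\ii t\Gamma}$ for $t\ge0$.
\end{remark}

\section{Weak coupling limit}\label{sec:wcl}

\subsection{Assumptions}

Let $H_\la=H_0+\la(V+V^*)$ be the operator \eqref{friedrichs}. Here
$H_0=E\oplus H_\res$ is self-adjoint, $\dim\caE<\infty$ and
$V\in\caB(\caE,\caH_\res)$. For $e\in\spec E$, let $\caE_e$ be the
corresponding eigenspace of $E$. The assumptions are those of \cite{DD1}.

\medskip\noindent{\bf A1}: \emph{We have
$\caH_\res=\int_\bbR^\oplus\frh(y)\,\dd y$, where each fibre is one of the
spaces $\{0\},\bbC,\bbC^2,\dots,\ell^2$ and its dimension is measurable in $y$.
The operator $H_\res$ is multiplication by $y$, and $(Vu)(y)=v(y)u$ for a
measurable family $v(y)\in\caB(\caE,\frh(y))$.}

\medskip\noindent{\bf A2}: \emph{In a neighbourhood of each $e\in\spec E$ the
fibre $\frh(y)$ is a fixed space $\frh_e$, and $v$ is continuous at $e$.}

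\medskip\noindent{\bf A3}: \emph{The function $v$ is bounded, and for some
$\delta>0$,}
\[
\|v(y)^*v(y)-v(e)^*v(e)\|\le c|y-e|^\delta,\qquad y\in\bbR,\ e\in\spec E.
\]

\subsection{The Davies generator}

For $e\in\spec E$ put
\[
\Sigma_{\la,e}:=V^*(e+\ii\la^2-H_\res)^{-1}V\in\caB(\caE).
\]
We need the classical Sokhotski--Plemelj formula, for a vertical approach to
the real axis only.

\begin{theorem}[Formula for the Davies generator]\label{thm:plemelj}
Under {\bf A1--A3}, the operators $\Sigma_{\la,e}$ are bounded uniformly in
$\la$, and
\begin{equation}\label{plemelj}
\Sigma_e:=\lim_{\la\downarrow0}\Sigma_{\la,e}
=\mathrm P\!\int\frac{v(y)^*v(y)}{e-y}\,\dd y-\ii\pi\,v(e)^*v(e),
\end{equation}
where the integral is a principal value at $e$.
\end{theorem}

The Davies generator is $\Gamma:=\bigoplus_e\Gamma_e$, with
$\Gamma_e:=1_{\caE_e}\Sigma_e1_{\caE_e}$.

\begin{remark}
In \cite{DD1}, too, $\Gamma_e$ is defined by this limit. The explicit
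expression printed in the arXiv version has the opposite overall sign. The sign
in \eqref{plemelj} is the one that agrees with the definition and with
\eqref{dissip}.
\end{remark}

\subsection{Asymptotic space and dynamics}

Let $\nu_e$ be the restriction of $v(e)$ to $\caE_e$. By \eqref{plemelj}, the
pair $\Gamma_e,\nu_e$ satisfies \eqref{dissip}. Hence \eqref{defZ} defines a
self-adjoint operator $Z_e$ on $\caZ_e:=\caE_e\oplus L^2(\bbR,\frh_e)$. Put
\[
\caZ:=\bigoplus_{e\in\spec E}\caZ_e,\qquad
Z:=\bigoplus_{e\in\spec E}Z_e,\qquad
Z_\ren:=\sum_{e\in\spec E}e\,1_e,
\]
where $1_e$ is the projection of $\caZ$ onto $\caZ_e$.

\subsection{Scaling}

Fix arbitrary pairwise disjoint open sets $I_e\ni e$, $e\in\spec E$, such that
$\frh(y)=\frh_e$ on $I_e$. Let $J_{\la,e}:\caZ_e\to\caH$ be the identity on
$\caE_e$, and for $g\in L^2(\bbR,\frh_e)$ let
\[
(J_{\la,e}g)(y):=\la^{-1}1_{I_e}(y)\,g\big(\la^{-2}(y-e)\big).
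\]
These partial isometries have orthogonal ranges. Thus
$J_\la:=\sum_eJ_{\la,e}1_e$ is a partial isometry from $\caZ$ to $\caH$, and
\begin{equation}\label{JJ}
J_\la^*J_\la=\bigoplus_e J_{\la,e}^*J_{\la,e},\qquad
J_{\la,e}^*J_{\la,e}=1_{\caE_e}\oplus1_{I_e}(e+\la^2x).
\end{equation}

Put $v_{\la,e}(x):=v(e+\la^2x)$ if $e+\la^2x\in I_e$, and $v_{\la,e}(x):=0$
otherwise. All errors will be measured by
\begin{equation}\label{eps}
\eps_\la:=\la+\sum_e\|\Sigma_{\la,e}-\Sigma_e\|
+\sum_e\left(\int\frac{\|v_{\la,e}(x)-v(e)\|^2}{1+x^2}\,\dd x\right)^{1/2}.
\end{equation}
Since $v$ is bounded and continuous at each $e$, the integrals tend to zero by
dominated convergence. Together with Theorem~\ref{thm:plemelj}, this shows
that $\eps_\la\to0$ as $\la\downarrow0$.

\subsection{Main results}

Denote the rescaled and renormalized evolution by
\[
U_\la(t):=\e^{\ii t\la^{-2}Z_\ren}J_\la^*\e^{-\ii t\la^{-2}H_\la}J_\la .
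\]

\begin{theorem}[Stationary extended weak coupling limit]\label{thm:stat}
Let {\bf A1--A3} hold.
\begin{enumerate}
\item[\rm(1)] For $e\in\spec E$ and $z\in\bbC\setminus\bbR$ there is a constant
$c_z$ such that
\[
\big\|J_\la^*\big(z-\la^{-2}(H_\la-e)\big)^{-1}J_\la-(z-Z_e)^{-1}1_e\big\|
\le c_z\,\eps_\la .
\]
\item[\rm(2)] For every $f\in L^1(0,\infty)$, with integrals in the strong
sense,
\[
\lim_{\la\downarrow0}\left\|\int_0^\infty f(t)
\big(U_\la(t)-\e^{-\ii tZ}\big)\dd t\right\|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Time-dependent extended weak coupling limit]\label{thm:dyn}
Let {\bf A1--A3} hold. For $\psi\in\Dom Z$ and $t\in\bbR$,
\begin{equation}\label{dynbound}
\|U_\la(t)\psi-\e^{-\ii tZ}\psi\|\le c\,\eps_\la(1+|t|)\|\psi\|_Z .
\end{equation}
For every $\psi\in\caZ$ and $0<\tau<\infty$,
\begin{equation}\label{dynlim}
\lim_{\la\downarrow0}\ \sup_{|t|\le\tau}\|U_\la(t)\psi-\e^{-\ii tZ}\psi\|=0 .
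\end{equation}
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{DD1}. There, $f$ is
continuous with compact support, no error bounds are given, and uniformity in
$t$ is stated for the weak topology.
\end{remark}

\begin{remark}
Under {\bf A1--A3} the reduced weak coupling limit is now a corollary. Indeed,
compressing \eqref{dynlim} to $\caE$ shows that
$\e^{\ii t\la^{-2}E}1_\caE\e^{-\ii t\la^{-2}H_\la}1_\caE\to\e^{-\ii t\Gamma}$
uniformly for $0\le t\le\tau$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dil}}\label{sec:proofdil}

The identity $xA(z)u+\nu u=zA(z)u$ gives the description of the domain. Every
$g\in\Dom x$ is integrable by the Schwarz inequality, and
\begin{equation}\label{log}
\lim_{k\to\infty}\int_{-k}^k\frac{\dd x}{z-x}=\mp\ii\pi
\qquad\text{for }\pm\Im z>0 .
\end{equation}
So the limit in \eqref{defZ} exists, and \eqref{dissip} yields \eqref{triang}.
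The matrix $z-\Gamma(z)$ is invertible, because its imaginary part is definite.
Hence \eqref{triang} shows that $z-Z$ is onto for every nonreal $z$.

For $\psi=u\oplus f\in\Dom Z$, the number
\[
\langle\psi|Z\psi\rangle=\langle u|(\Re\Gamma)u\rangle
+\lim_{k\to\infty}\int_{-k}^k
\Big(x\|f(x)\|^2+2\Re\langle\nu u|f(x)\rangle\Big)\dd x
\]
is real, so $Z$ is symmetric. If $\phi\perp\Dom Z$, write $\phi=(\ii-Z)\psi$.
Then $0=\Im\langle\psi|\phi\rangle=\|\psi\|^2$, so $\phi=0$. Thus $Z$ is
densely defined and symmetric, and $\pm\ii-Z$ are onto. Therefore $Z$ is
self-adjoint.\qed

\subsection{Proof of Theorem \ref{thm:plemelj}}

The positive matrix function $m(y):=v(y)^*v(y)$ is integrable, since
$\int\Tr m=\Tr V^*V$. With $n(y):=m(y)-1_{[-1,1]}(y-e)\,m(e)$ we have
\begin{equation}\label{split}
\Sigma_{\la,e}=\int\frac{n(y)}{e+\ii\la^2-y}\,\dd y
+m(e)\int_{-\la^{-2}}^{\la^{-2}}\frac{\dd x}{\ii-x}.
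\end{equation}
The first integrand is dominated by $\|n(y)\|/|y-e|$, which is integrable by
{\bf A3}. So the first term is bounded and tends to $\int n(y)(e-y)^{-1}\dd y$,
the principal value in \eqref{plemelj}. The second term equals
$-2\ii\arctan(\la^{-2})\,m(e)$, which is bounded and tends to
$-\ii\pi m(e)$.\qed

\subsection{The intertwining lemma}

Fix $e\in\spec E$ and $d>0$ with $[e-d,e+d]\subset I_e$. Abbreviate
\[
K:=\la^{-2}(H_\la-e),\qquad J:=J_{\la,e},\qquad P:=1_{\caE_e}.
\]
Let $\Pi:=1_{\bbR\setminus I_e}(H_0)$ be the projection onto the nonresonant
energies. Let $S$ be the inverse of $H_0-e$ on the range of $\Pi$, extended by
zero. Then $\|S\|\le1/d$, $S$ maps $\caH$ into $\Dom H_0=\Dom K$, and
\begin{equation}\label{KS}
\la^2KS=\Pi+\la(V+V^*)S .
\end{equation}
For $u\in\caE_e$ put
\[
Au:=(\ii-x)^{-1}\nu_eu,\qquad A_\la u:=\la(e+\ii\la^2-H_\res)^{-1}Vu .
\]
The corrected scaling operator is
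\begin{equation}\label{defT}
T:=(1-\la SV^*)\big(J+(A_\la-JA)P\big)\ \in\ \caB(\caZ_e,\caH).
\end{equation}
The right factor is the map described in Section~\ref{sec:one}. The left factor
is the usual first order perturbative correction in the other eigenspaces of
$E$.

\begin{lemma}\label{lem:key}
We have $\|T-J\|\le c\,\eps_\la$. If $\psi\in\Dom Z_e$, then $T\psi\in\Dom K$
and
\begin{align}
\|(KT-TZ_e)\psi\|&\le c\,\eps_\la\|\psi\|_Z,\label{key}\\
\|(1-J^*J)\psi\|&\le c\,\la\|\psi\|_Z.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
On $I_e$, the function $(A_\la-JA)u$ is the image under $J$ of
$(\ii-x)^{-1}(v_{\la,e}(x)-v(e))u$. Its part outside $I_e$ has norm at most
$\la\|Vu\|/d$. Thus $\|A_\la-JA\|\le c\,\eps_\la$, and so
$\|T-J\|\le c\,\eps_\la$.

Let $\psi\in\Dom Z_e$. By Theorem~\ref{thm:dil} with $z=\ii$, there are
$u\in\caE_e$ and $g\in\Dom x$ such that
\begin{equation}\label{Zpsi}
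\psi=\col{u}{Au+g},\qquad
Z_e\psi=\col{P\big(\Sigma_eu+\int v(e)^*g(x)\,\dd x\big)}{\ii Au+xg}.
\end{equation}
The lower component of $(\ii-Z_e)\psi$ is $(\ii-x)g$. Hence
\begin{equation}\label{apriori}
\|u\|\le\|\psi\|_Z,\qquad\|(\ii-x)g\|\le\|\psi\|_Z .
\end{equation}

The right factor of \eqref{defT} maps $\psi$ to
$\phi:=u\oplus(A_\la u+Jg)\in\Dom K$. We have $Eu=eu$ and
\[
\la^{-2}(H_\res-e)A_\la u=\ii A_\la u-\la^{-1}Vu,\qquad
\la^{-2}(H_\res-e)Jg=Jxg .
\]
So the terms $\la^{-1}Vu$ cancel in $K\phi$, and
\[
K\phi=\col{r}{\ii A_\la u+Jxg},\qquad
r:=\la^{-1}V^*\phi=\Sigma_{\la,e}u+\int v_{\la,e}(x)^*g(x)\,\dd x .
\]
Since $\Sigma_{\la,e}$ and $v$ are bounded, \eqref{apriori} and the Schwarz
inequality give $\|r\|\le c\|\psi\|_Z$.

Next, $T\psi=\phi-\la^2Sr\in\Dom K$. The vectors $r$ and $Sr$ lie in $\caE$,
and $r-\Pi r=Pr$, because $e$ is the only eigenvalue of $E$ in $I_e$. Using
\eqref{KS} and subtracting $J$ applied to the second vector in \eqref{Zpsi},
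we obtain
\begin{equation}\label{defect}
KT\psi-JZ_e\psi=
\col{P(\Sigma_{\la,e}-\Sigma_e)u+P\int\big(v_{\la,e}(x)-v(e)\big)^*g(x)\,\dd x}
{\ii(A_\la-JA)u-\la VSr}.
\end{equation}
By the Schwarz inequality and \eqref{eps}, the integral has norm at most
$\eps_\la\|(\ii-x)g\|$. So each of the four terms in \eqref{defect} is bounded
by $c\,\eps_\la\|\psi\|_Z$. The same bound holds for $(T-J)Z_e\psi$, which
proves \eqref{key}.

Finally, by \eqref{JJ}, $\|(1-J^*J)\psi\|$ is at most the $L^2$ norm of $Au+g$
on the set $|x|>d\la^{-2}$. This norm is bounded by
$\la\sqrt{2/d}\,\|\nu_eu\|+\la^2d^{-1}\|(\ii-x)g\|$, and \eqref{tail} follows
from \eqref{apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stat}}

(1) Below, $O(\cdot)$ refers to the operator norm at fixed $z$. By \eqref{key},
\[
(z-K)^{-1}T-T(z-Z_e)^{-1}=(z-K)^{-1}(KT-TZ_e)(z-Z_e)^{-1}=O(\eps_\la).
\]
On the left we may replace $T$ by $J$, at the cost of $O(\eps_\la)$.
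Multiplying by $J_\la^*$ and using \eqref{JJ} and \eqref{tail}, we get
\[
J_\la^*(z-K)^{-1}J_\la1_e=(z-Z_e)^{-1}1_e+O(\eps_\la).
\]
The other sectors contribute $O(\la)$. Indeed, $J_\la(1-1_e)$ maps into the
range of $\Pi$, and \eqref{KS} gives
\[
(z-K)^{-1}\Pi=\la^2\big(z(z-K)^{-1}-1\big)S-\la(z-K)^{-1}(V+V^*)S=O(\la).
\]

(2) We have $U_\la(t)=\sum_e1_eJ_\la^*\e^{-\ii t\la^{-2}(H_\la-e)}J_\la$. For
$f(t)=\e^{-nt}$, $n=1,2,\dots$, the claim therefore follows from (1) with
$z=\ii n$. These functions span a dense subspace of $L^1(0,\infty)$: the
substitution $s=\e^{-t}$ reduces this to the density of polynomials in
$L^1(0,1)$. Since $\|U_\la(t)-\e^{-\ii tZ}\|\le2$, the claim extends to all
$f\in L^1(0,\infty)$.\qed

\subsection{Proof of Theorem \ref{thm:dyn}}

By linearity, it suffices to prove \eqref{dynbound} for $\psi\in\Dom Z_e$. The
operator $T$ is bounded and maps $\Dom Z_e$ into $\Dom K$, so
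\[
\frac{\dd}{\dd s}\,\e^{\ii sK}T\e^{-\ii sZ_e}\psi
=\ii\,\e^{\ii sK}(KT-TZ_e)\e^{-\ii sZ_e}\psi .
\]
The group $\e^{-\ii sZ_e}$ preserves $\|\cdot\|_Z$. By \eqref{key}, the
derivative thus has norm at most $c\,\eps_\la\|\psi\|_Z$. Integrating from $0$
to $t$ and replacing $T$ by $J$, we get
\[
\big\|\e^{-\ii t\la^{-2}H_\la}J_\la\psi
-\e^{-\ii t\la^{-2}e}J_\la\e^{-\ii tZ_e}\psi\big\|
\le c\,\eps_\la(1+|t|)\|\psi\|_Z .
\]
Apply the contraction $\e^{\ii t\la^{-2}Z_\ren}J_\la^*$. The first vector
becomes $U_\la(t)\psi$. The second becomes $J^*J\e^{-\ii tZ_e}\psi$, which by
\eqref{tail} differs from $\e^{-\ii tZ}\psi$ by at most $c\,\la\|\psi\|_Z$.
This proves \eqref{dynbound}. Since $\Dom Z$ is dense and
$\|U_\la(t)\|\le1$, \eqref{dynlim} follows.\qed

\end{document}
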